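\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\title{Click times and quasi-equilibria of the tournament ratchet:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Moran population of size $N$ in which deleterious mutations accumulate one at a time, and in which a selective encounter is always won by the individual with fewer mutations. For moderate selection and mutation, Gonz\'alez Casanova, Smadi and Wakolbinger showed that the best class is lost at asymptotically Poissonian times, found the logarithmic asymptotics of the rate, and identified the type frequency profile between these clicks. We give a short, self-contained proof of these results. The key step is to show that the second best class is macroscopic at the moment when the best class dies out. This follows from a Lyapunov function of product form, because no transition moves the sizes of the two classes in the same direction. The only other tools are the Green function of a birth-and-death chain, Dynkin's formula and one monotone coupling.
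\end{abstract}

\noindent{\bf Keywords:} Muller's ratchet; tournament selection; click rate; birth-and-death chain; Lyapunov function.\\
{\bf MSC2020:} Primary 60J27; secondary 60K35, 92D15.

\section{Introduction}

In a finite asexual population without back mutation, the class of individuals with the fewest deleterious mutations is sooner or later lost by chance, and cannot be restored. This mechanism is known as {\em Muller's ratchet} \cite{M64,H78}, and each such loss is called a {\em click}. When the selective advantage is proportional to the difference in mutational load, the best class interacts with the whole type distribution, and quantitative results are hard to obtain (see \cite{EPW09,MPV25}).

Gonz\'alez Casanova, Smadi and Wakolbinger \cite{GSW23} introduced a variant, now called the {\em tournament ratchet}, in which only the order of two loads matters. Each of $N$ individuals has a type in $\N_0$, its number of mutations, and three kinds of events occur.

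\smallskip\noindent
{\bf Resampling.} Any individual imposes its type on any other one at rate $\frac1{2N}$.

\smallskip\noindent
{\bf Selection.} In addition, it imposes its type on any individual of larger type at rate $\frac{s_N}N$.

\smallskip\noindent
{\bf Mutation.} Every individual gains one mutation at rate $m_N$.

\smallskip
For a fixed ratio $m_N/s_N<1$, the two main theorems of \cite{GSW23} determine
\begin{enumerate}
\item[A.] the time scale and the limit law of the clicks,
\item[B.] the distribution of types between clicks.
\end{enumerate}
The proofs there run backward in time. They use an ancestral selection graph decorated with mutations, quasi-stationary distributions of logistic processes, merging estimates for ancestral graphs, and a Yule tree approximation.

The closest subsequent work is that of Igelbrink, Smadi and Wakolbinger \cite{ISW26}, who treat A forward in time, building on the Green function analysis in \cite{IGSW24}. They show that the lifetime of the best class is asymptotically exponential, by way of its quasi-equilibria, and that its successor is large, by counting mutations during the final descent to extinction. Their theorem also covers $m_N/s_N\uparrow1$ and gives the rate up to asymptotic equivalence. We do not address these two refinements. Question B is not treated in \cite{ISW26}.

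Our purpose is to prove both theorems of \cite{GSW23} in full by a few generator computations. We keep the division of A into the two steps of \cite{ISW26}, but need no duality, quasi-stationary distributions, fluctuation limits or conditioned processes. No result of \cite{GSW23,IGSW24,ISW26} is used. The statements and an outline of the argument follow in Section~\ref{sec:model}.

\section{Model and main results}\label{sec:model}

Let $\xi_\kappa(t)$ be the frequency of type $\kappa\in\N_0$ at time $t$, and let $e_\kappa$ be the $\kappa$-th unit vector. The {\em ratchet} is the Markov chain $\xi=(\xi_\kappa)_{\kappa\in\N_0}$ with the transitions
\begin{equation}\label{rates}
\begin{aligned}
\xi&\to\xi+(e_{\kappa+1}-e_\kappa)/N &&\text{at rate } m_NN\xi_\kappa,\\
\xi&\to\xi+(e_\kappa-e_{\kappa'})/N &&\text{at rate } \big(\tfrac12+s_N\ind_{\{\kappa<\kappa'\}}\big)N\xi_\kappa\xi_{\kappa'},\quad \kappa\ne\kappa'.
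\end{aligned}
\end{equation}

\begin{defi}[Best type and profile]
We put
$$K_N^*(t):=\min\{\kappa:\xi_\kappa(t)>0\},\qquad X_k(t):=\xi_{K_N^*(t)+k}(t),\quad k\in\N_0.$$
The jumps of $K_N^*$ are the {\em clicks}, and $X=(X_k)_{k\in\N_0}$ is the {\em type frequency profile}.
\end{defi}

As in \cite{GSW23}, we fix $0<\mu<\alpha$, write $\rho:=\mu/\alpha$, and assume
\begin{equation}\label{regime}
s_N=\frac{\alpha}{f(N)},\qquad m_N=\frac{\mu}{f(N)},\qquad f(N)\to\infty,\qquad f(N)=o\Big(\frac N{\ln\ln N}\Big).
\end{equation}
The next two statements are Theorems 2.2 and 2.3 of that paper.

\begin{thm}[Poisson limit of the clicks]\label{thmclicks}
Let $\xi_0(0)=1$. There are numbers $\theta_N$ with
\begin{equation}\label{logtheta}
\ln\theta_N\sim2\big(\alpha-\mu+\mu\ln(\mu/\alpha)\big)\frac N{f(N)}
\end{equation}
for which $(K_N^*(f(N)\theta_N\tau))_{\tau\ge0}$ converges in distribution, on every compact time interval, to a Poisson counting process of rate $1$.
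\end{thm}

\begin{thm}[The profile between clicks]\label{thmprofile}
The recursion
\begin{equation}\label{recursion}
p_0=1-\rho,\qquad p_k^2-p_k\Big(1-\rho-2\sum_{j<k}p_j\Big)=\rho\,p_{k-1},\quad k\ge1,
\end{equation}
has a unique nonnegative solution. This is a probability vector with the following properties.
\begin{enumerate}
\item[a)] If $\xi_0(0)=1$ and the deterministic times $t_N$ satisfy $t_N/f(N)\to\infty$, then $X_k(t_N)\to p_k$ in probability for every $k$.
\item[b)] It is the only probability vector with $p_0>0$ which solves, with $p_{-1}:=0$,
\begin{equation}\label{balance}
\alpha p_k\Big(\sum_{j>k}p_j-\sum_{j<k}p_j\Big)=\mu(p_k-p_{k-1}),\quad k\ge0.
\end{equation}
\item[c)] Mark a Yule tree of splitting rate $\alpha$ by a Poisson process of rate $\mu$. The least number of marks on an infinite lineage has law $(p_k)$. This is also the limit law, as $t\to\infty$, of the leftmost position in a branching random walk started from one particle at $0$, whose particles split in two at rate $\alpha$ and step by $+1$ at rate $\mu$.
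\item[d)] For $\ell\in\N_0$, the tail $\sum_{k>\ell}p_k$ is the value at $\rho$ of the $\ell$-fold iterate of
$$\mathfrak G(z):=\tfrac12\Big(1+\rho-\sqrt{(1+\rho)^2-4\rho z}\Big).$$
\item[e)] If $\rho<\frac23$, then $p_0>p_1>p_2>\cdots$. If $\rho=\frac23$, then $p_0=p_1>p_2>\cdots$. If $\rho>\frac23$, then $p_0<\cdots<p_{k_1}=p_{k_2}>p_{k_2+1}>\cdots$ for some $k_1\ge1$ and $k_2\in\{k_1,k_1+1\}$. In all cases $p_k\sim C_\rho\big(\frac\mu{\alpha+\mu}\big)^k$ as $k\to\infty$, with $0<C_\rho<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{GSW23}, part a) is stated under the stronger condition $t_N/(f(N)\ln N)\to\infty$. Our argument has no use for the logarithm.
\end{rem}

Here is the plan of the proofs. We take $f(N)\theta_N$ to be the exact mean lifetime of the initial best class. Let $u(n)$ be the fraction of this mean that is lost if the class starts with $n$ members instead of $N$.
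\begin{itemize}
\item Dynkin's formula for $u$ shows that a macroscopic best class has an asymptotically exponential lifetime (Section~\ref{sec:best}).
\item A small second best class has positive drift, whatever the size of the best class. Multiplying $u$ by a decreasing exponential of the size of the second best class, we find that the latter is macroscopic at the click (Section~\ref{sec:second}). Iteration gives Theorem~\ref{thmclicks} (Section~\ref{sec:clicks}).
\item Across all clicks, the size of the currently best class dominates a stationary birth-and-death chain, and so is macroscopic at any given time. As long as this is the case, a weighted distance of the profile from $(p_k)$ contracts. This gives Theorem~\ref{thmprofile}a) (Section~\ref{sec:profile}).
\end{itemize}
Section~\ref{sec:weights} deals with the properties of $(p_k)$. The few one-dimensional estimates we need are collected in Lemma~\ref{lem:green} and proved in Section~\ref{sec:green}.

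\section{The lifetime of the best class}\label{sec:best}

{\em From now on time is measured in units of $f:=f(N)$}, so the rates \eqref{rates} are multiplied by $f$. We write $\cL$ for the resulting generator and put $M:=N/f$. By \eqref{regime},
\begin{equation}\label{M}
M\to\infty\qquad\text{and}\qquad M\ln N=e^{o(M)}.
\end{equation}
We always take $N$ large. The letter $a$ denotes a fixed number in $(0,1-\rho)$. The positive constants $c,C$ depend only on $\alpha,\mu,a$ and may change from line to line. For fixed $N$ the total jump rate is bounded, so Dynkin's formula holds for bounded functions and integrable stopping times.

As observed in \cite{GSW23}, and as is clear from \eqref{rates}, $Y:=N\xi_0$ is a birth-and-death chain. Its upward and downward rates at $n$ are
\begin{equation}\label{bd}
b_n=n\Big(\frac f2+\alpha\Big)\Big(1-\frac nN\Big),\qquad d_n=n\Big(\frac f2\Big(1-\frac nN\Big)+\mu\Big).
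\end{equation}
Let $T$ be its hitting time of $0$, write $\E_n$ for expectation given $Y(0)=n$, and define
$$\theta=\theta_N:=\E_N[T],\qquad u(n):=1-\frac{\E_n[T]}\theta.$$
Since $Y$ moves by unit steps, $u$ decreases from $u(0)=1$ to $u(N)=0$. A first step decomposition gives
\begin{equation}\label{Lu}
\cL u=1/\theta\quad\text{on }\{1,\dots,N\}.
\end{equation}
The {\em reflected chain} is the chain on $\{1,\dots,N\}$ with the rates \eqref{bd}, except that the jump from $1$ to $0$ is suppressed. Let $\pi$ be its stationary law.

\begin{lem}\label{lem:green}
\begin{enumerate}
\item[a)] The numbers $\theta_N$ satisfy \eqref{logtheta}.
\item[b)] $\displaystyle\max_n\E_n\int_0^Tu(Y(t))\,dt\le e^{o(M)}$.
\item[c)] $\displaystyle\max_{n\ge aN}u(n)\le e^{-cM}$ \ and \ $\displaystyle\max_n\E_n\int_0^T\ind_{\{Y(t)<aN\}}\,dt\le\theta e^{-cM}$.
\item[d)] $\pi([1,aN))\to0$.
\end{enumerate}
\end{lem}

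We postpone the proof to Section~\ref{sec:green}. The next argument is an elementary instance of the approach to metastability through Poisson and resolvent equations, cf.~\cite{S19,LMS21}.

\begin{lem}\label{lem:exp}
For every $\lambda>0$ we have $\E_n[e^{-\lambda T/\theta}]\to\frac1{1+\lambda}$, uniformly in $n\ge aN$.
\end{lem}

\begin{proof}
The process $e^{-\lambda t/\theta}(1-u(Y(t)))$ vanishes at time $T$. By \eqref{Lu} and Dynkin's formula,
\begin{align*}
1-u(n)&=\frac1\theta\,\E_n\int_0^Te^{-\lambda t/\theta}\big(1+\lambda-\lambda u(Y(t))\big)\,dt\\
&=\frac{1+\lambda}\lambda\Big(1-\E_n[e^{-\lambda T/\theta}]\Big)-\frac\lambda\theta\,\E_n\int_0^Te^{-\lambda t/\theta}u(Y(t))\,dt.
\end{align*}
By Lemma~\ref{lem:green}a)--c), both $u(n)$ and the last term tend to $0$, uniformly in $n\ge aN$.
\end{proof}

\section{The second best class at a click}\label{sec:second}

A click is the end of a rare excursion of the best class. Estimates at typical times therefore say nothing about the population at that moment, and one has to exclude that the second best class collapses together with the best one. The following proposition does this.

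\begin{prop}\label{prop:second}
For every $a\in(0,1-\rho)$ there is $a'\in(0,1-\rho)$ such that $\P(\xi_1(T)\ge a')\to1$, uniformly over all initial states with $\xi_0(0)\ge a$.
\end{prop}

\begin{proof}
Write $x=\xi_0$ and $y=\xi_1$, and put
$$\gamma:=\tfrac15\min(\mu,\alpha-\mu),\qquad v:=e^{-\gamma My},\qquad g:=u(Nx)+1/\theta.$$

1. We first bound $\cL v$. The frequency $y$ jumps by $\pm1/N$ at the rates
$$r^+=N\Big(\frac f2y(1-y)+\alpha y(1-x-y)+\mu x\Big),\qquad r^-=N\Big(\frac f2y(1-y)+\alpha xy+\mu y\Big).$$
Hence, as soon as $f\ge\alpha+\mu$,
$$r^+-r^-=N\big(y(\alpha-\mu-\alpha y)+x(\mu-2\alpha y)\big),\qquad r^++r^-\le2Nf(x+y).$$
These jumps multiply $v$ by $e^{\mp\gamma/f}$. Using $e^z-1\le z+z^2$ for $|z|\le1$, we get
$$\cL v\le-\gamma Mv\,\big[\,y(\alpha-\mu-\alpha y-2\gamma)+x(\mu-2\alpha y-2\gamma)\,\big].$$
If $\alpha y\le\gamma$, the square bracket is at least $\gamma x$. If $\alpha y>\gamma$, the bracket is bounded and $v\le e^{-\gamma^2M/\alpha}$. So in every state
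\begin{equation}\label{Lv}
\cL v\le-\gamma^2Mxv+\delta,\qquad\text{where }\delta:=CMe^{-\gamma^2M/\alpha}.
\end{equation}

2. Each transition moves one individual from one class to another. If it changes both $x$ and $y$, it therefore changes them in opposite directions. As $g$ is decreasing in $x$ and $v$ is decreasing in $y$, their increments satisfy $\Delta g\,\Delta v\le0$ at every transition. From $\Delta(gv)=v\Delta g+g\Delta v+\Delta g\,\Delta v$ we conclude that
$$\cL(gv)\le v\,\cL g+g\,\cL v.$$
Now insert \eqref{Lu} and \eqref{Lv}, and use $g\ge1/\theta$, $v\le1$ and $\gamma^2Ma\ge1$. On $\{x>0\}$ this yields
\begin{equation}\label{Lgv}
\cL(gv)\le\frac v\theta\,(1-\gamma^2Mx)+\delta g\le\frac1\theta\,\ind_{\{x<a\}}+\delta g.
\end{equation}

3. At time $T$ we have $g\ge1$. Dynkin's formula, \eqref{Lgv} and $\E[T]\le\theta$ give
$$\E\big[e^{-\gamma M\xi_1(T)}\big]\le u(Y(0))+\frac1\theta+\frac1\theta\,\E\int_0^T\ind_{\{Y(t)<aN\}}\,dt+\delta\Big(1+\E\int_0^Tu(Y(t))\,dt\Big).$$
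By Lemma~\ref{lem:green}a)--c), the right hand side is at most $e^{-cM}$. Markov's inequality now shows that $\P(\xi_1(T)<a')\le e^{(\gamma a'-c)M}$, so any $a'\in(0,1-\rho)$ with $a'<c/\gamma$ will do.
\end{proof}

\section{From one click to the next: Proof of Theorem \ref{thmclicks}}\label{sec:clicks}

Let $T_k:=\inf\{t\ge0:K_N^*(t)\ge k\}$. From time $T_k$ on, the types below $k$ are absent. The rates \eqref{rates} are invariant under a shift of the types. So by the strong Markov property, given the past $\mathcal F_{T_k}$, the process $(\xi_{k+j}(T_k+\cdot))_{j\in\N_0}$ is again a ratchet. The extinction time of its type $0$ is $T_{k+1}-T_k$.

Choose $a_0\in(0,1-\rho)$ and let $a_{k+1}:=a_k'$ be given by Proposition~\ref{prop:second}. By induction, $\P(\xi_k(T_k)\ge a_k)\to1$ for each $k$. Lemma~\ref{lem:exp} then shows that, for all $k$ and $\lambda>0$,
$$\E\big[e^{-\lambda(T_{k+1}-T_k)/\theta}\,\big|\,\mathcal F_{T_k}\big]\to\frac1{1+\lambda}\quad\text{in probability}.$$
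Successive conditioning shows that any finite number of the increments $(T_{k+1}-T_k)/\theta$ converge jointly to independent standard exponential variables. Thus $(T_k/\theta)_{k\ge1}$ converges in law to the sequence of jump times of a rate $1$ Poisson process. These times are a.s.\ positive, distinct and unbounded, and a.s.\ avoid any given time. Hence
$$K_N^*(\theta\tau)=\sum_{k\ge1}\ind_{\{T_k/\theta\le\tau\}},\qquad\tau\ge0,$$
converges to that Poisson process in the Skorokhod topology on every compact interval. Together with Lemma~\ref{lem:green}a), this is Theorem~\ref{thmclicks} in the new time unit.\qed

\section{Contraction of the profile: Proof of Theorem \ref{thmprofile}a)}\label{sec:profile}

Tournament selection acts most simply on cumulative frequencies, a fact familiar from evolutionary computation \cite{BT96}. Accordingly we put $F_k:=p_0+\dots+p_k$ and $F_{-1}:=0$.

\begin{lem}\label{lem:p}
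The recursion \eqref{recursion} has a unique nonnegative solution. It is strictly positive, sums to $1$, and satisfies
\begin{equation}\label{F}
F_k(1-F_k)=\rho\,p_k,\qquad k\ge0.
\end{equation}
\end{lem}

\begin{proof}
If $p_{k-1}>0$, the quadratic equation for $p_k$ has one positive and one negative root. This gives existence, uniqueness and positivity. We can rewrite \eqref{recursion} as
\begin{equation}\label{diff}
p_k(1-F_k-F_{k-1})=\rho(p_k-p_{k-1}),\qquad k\ge0,
\end{equation}
with $p_{-1}=0$. The left hand side equals $F_k(1-F_k)-F_{k-1}(1-F_{k-1})$, so summation gives \eqref{F}. It follows that $F_k<1$, hence $p_k\to0$, and then \eqref{F} forces $F_k\uparrow1$.
\end{proof}

The next lemma holds however many clicks have occurred by time $t$.

\begin{lem}\label{lem:dom}
If $\xi_0(0)=1$, then $\sup_{t\ge0}\P(X_0(t)<a)\to0$.
\end{lem}

\begin{proof}
Let $B:=NX_0$. Whatever the rest of the population looks like, the transitions that are not clicks move $B$ with exactly the rates of the reflected chain. A click can occur only when $B=1$, and so cannot decrease $B$.

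Start a process $\widetilde Y$ with law $\pi$, so that $\widetilde Y(0)\le N=B(0)$. While $\widetilde Y<B$, let it move as an independent reflected chain. While $\widetilde Y=B$, let it copy those jumps of $B$ that are not clicks. Then $\widetilde Y$ is a stationary reflected chain, and $\widetilde Y\le B$ at all times. The claim follows from Lemma~\ref{lem:green}d).
\end{proof}

For a state $\xi$ we define
$$y_k:=\xi_0+\dots+\xi_k,\qquad D_k:=y_k-F_k,\qquad\Psi(\xi):=\sum_{k\ge0}a^{2k}D_k^2\le\frac1{1-a^2},$$
with $y_{-1}=D_{-1}=0$.

\begin{lem}\label{lem:contract}
We have $\cL\Psi\le-2a(\alpha-\mu)\Psi+C\,\ind_{\{\xi_0<a\}}+C/M$.
\end{lem}

\begin{proof}
The sum $y_k$ jumps by $+1/N$ at rate $N(\frac f2+\alpha)y_k(1-y_k)$, and by $-1/N$ at rate $N(\frac f2y_k(1-y_k)+\mu\xi_k)$. The total rate is at most $Nf$. Subtracting $\alpha$ times \eqref{F} from the drift, we find
$$\cL y_k=\alpha y_k(1-y_k)-\mu(y_k-y_{k-1})=-\alpha(y_k+F_k-p_0)D_k+\mu D_{k-1}.$$
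Since $y_k\ge\xi_0$ and $F_k\ge p_0$, this gives
$$\cL(D_k^2)\le-2\alpha\xi_0D_k^2+2\mu|D_kD_{k-1}|+1/M.$$
By the Cauchy--Schwarz inequality, $\sum_ka^{2k}|D_kD_{k-1}|\le a\Psi$. So $\cL\Psi\le-2(\alpha\xi_0-\mu a)\Psi+C/M$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprofile}a)]
In the new time unit the assumption reads $t_N\to\infty$. Fix $R>0$, let $\kappa:=K_N^*(t_N-R)$, and put
$$\zeta_j(t):=\xi_{\kappa+j}(t_N-R+t),\qquad j\in\N_0,\ t\ge0.$$
Then $\zeta$ is a ratchet started from $X(t_N-R)$. It coincides with $X(t_N-R+\cdot)$ before the time $T'$ at which $\zeta_0$ hits $0$. By Lemmata~\ref{lem:dom} and~\ref{lem:exp}, $T'/\theta$ is asymptotically standard exponential. As $\theta\to\infty$, we get $\P(T'\le R)\to0$. Using Lemma~\ref{lem:dom} once more, $\sup_{t\le R}\P(\zeta_0(t)<a)\to0$. Lemma~\ref{lem:contract} therefore yields, uniformly in $t\le R$,
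$$\frac d{dt}\E[\Psi(\zeta(t))]\le-2a(\alpha-\mu)\,\E[\Psi(\zeta(t))]+o(1).$$
Integrating, and recalling that $\Psi$ is bounded, we obtain
$$\limsup_{N\to\infty}\E[\Psi(X(t_N))]=\limsup_{N\to\infty}\E[\Psi(\zeta(R))]\le\frac{e^{-2a(\alpha-\mu)R}}{1-a^2}.$$
Letting $R\to\infty$ shows that $X_0(t_N)+\dots+X_k(t_N)\to F_k$ in $L^2$ for every $k$.
\end{proof}

\section{The limiting weights: Proof of Theorem \ref{thmprofile}b)--e)}\label{sec:weights}

The first step decomposition in c) and the sign argument in e) go back to \cite{GSW23}; the identity \eqref{F} shortens the computations. Put $q_k:=1-F_k$. Then $q_0=\rho$, and \eqref{F} becomes
\begin{equation}\label{q}
q_k^2-(1+\rho)q_k+\rho q_{k-1}=0,\qquad k\ge1.
\end{equation}
Because $q_{k-1}<1$, the polynomial $z^2-(1+\rho)z+\rho q_{k-1}$ is negative at $z=1$. So $q_k$ is its smaller root, and its only root in $[0,1]$.

\paragraph{Part b)} For any probability vector, \eqref{balance} is the same as \eqref{diff}. For $k=0$ and $p_0>0$ it says that $p_0=1-\rho$, and for $k\ge1$ it is the equation in \eqref{recursion}.

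\paragraph{Part c)} Let $L\le\infty$ be the least number of marks on an infinite lineage, and let $L_t$ be the least number of marks on a path from the root to height $t$. Reading marks as steps, $L_t$ is the leftmost position of the branching random walk. By K\"onig's lemma, $L_t\uparrow L$.

The particles at $0$ form a linear birth-and-death process with rates $\alpha$ and $\mu$, which dies out with probability $\rho$. Thus $\P(L>0)=\rho=q_0$. For $k\ge1$, we decompose according to whether the first event on the tree is a split or a mark:
$$(\alpha+\mu)\P(L>k)=\alpha\,\P(L>k)^2+\mu\,\P(L>k-1).$$
This is the equation \eqref{q}, so $\P(L>k)=q_k$ by induction.

\paragraph{Part d)} The smaller root in \eqref{q} is $\mathfrak G(q_{k-1})$.

\paragraph{Part e)} By \eqref{diff}, $p_k-p_{k-1}$ has the sign of $1-F_k-F_{k-1}$, which decreases strictly to $-1$. So the increments are first positive, then zero at most once, and then negative. It remains to find the sign of $p_1-p_0$. The function $z\mapsto z^2+p_0z$ is increasing for $z\ge0$. It equals $\rho p_0$ at $p_1$, by \eqref{recursion}, and $2p_0^2$ at $p_0$. Hence $p_1-p_0$ has the sign of $\rho-2p_0=3\rho-2$, which gives the three cases.

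Finally, \eqref{q} and $q_k\le\rho$ give $q_k/q_{k-1}=\rho/(1+\rho-q_k)\le\rho$. Thus $\sum_kq_k<\infty$, and the product in
$$q_k=\rho\Big(\frac\rho{1+\rho}\Big)^k\prod_{j=1}^k\Big(1-\frac{q_j}{1+\rho}\Big)^{-1}$$
converges to some $C_\rho\in(0,\infty)$. Since $p_k\sim q_k/\rho$ by \eqref{F}, the proof is complete.\qed

\section{Proof of Lemma \ref{lem:green}}\label{sec:green}

We use the classical Green function of a birth-and-death chain. It is analysed much more finely in \cite{IGSW24}; for us, bounds up to factors $e^{o(M)}$ suffice.

\smallskip
1. For $1\le j\le l\le N$ put
$$w_{j,l}:=\frac1{d_l}\prod_{i=j}^{l-1}\frac{b_i}{d_i}.$$
Then for every function $\varphi$ on $\{1,\dots,N\}$,
\begin{equation}\label{green}
\E_n\int_0^T\varphi(Y(t))\,dt=\sum_{j=1}^n\sum_{l=j}^Nw_{j,l}\,\varphi(l).
\end{equation}
Indeed, the inner sums $\Delta_j$ satisfy $d_j\Delta_j=\varphi(j)+b_j\Delta_{j+1}$, with $\Delta_{N+1}=0$. So the right hand side, as a function $H$ of $n$, solves $\cL H=-\varphi$ and $H(0)=0$, and Dynkin's formula applies. In particular,
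\begin{equation}\label{formulas}
\theta=\sum_{j\le l}w_{j,l},\qquad\theta u(n)=\sum_{n<j\le l}w_{j,l},\qquad\pi(l)=\frac{w_{1,l}}{\sum_kw_{1,k}},
\end{equation}
where the last identity follows from detailed balance.

\smallskip
2. By \eqref{bd}, the ratio $b_i/d_i$ is at most $1+2\alpha/f$, and it is at least $1$ exactly when $i\le(1-\rho)N$. Uniformly in that range,
$$\ln\frac{b_i}{d_i}=\frac2f\Big(\alpha-\frac\mu{1-i/N}\Big)+O(f^{-2}).$$
A Riemann sum thus gives, for fixed $x\in(0,1-\rho]$,
\begin{equation}\label{Lambda}
\Lambda(x):=\prod_{1\le i\le xN}\frac{b_i}{d_i}=e^{(V(x)+o(1))M},\qquad V(x):=2\big(\alpha x+\mu\ln(1-x)\big).
\end{equation}
The function $V$ is strictly increasing on $[0,1-\rho]$, so
\begin{equation}\label{V}
0<V(a)<V(1-\rho)=2(\alpha-\mu+\mu\ln\rho).
\end{equation}
Put $\Lambda:=\Lambda(1-\rho)$. A product of the ratios $b_i/d_i$ over {\em any} set of indices is at most $\Lambda$. It is at most $\Lambda(a)$ if all indices are $\le aN$, and at most $\Lambda/\Lambda(a)$ if all are $>aN$. Moreover, by \eqref{bd} and \eqref{M},
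\begin{equation}\label{S}
S:=\sum_{j\le l}\frac1{d_l}=\sum_{l=1}^N\frac l{d_l}\le\frac1\mu+\sum_{l=1}^{N-1}\frac{2M}{N-l}\le CM\ln N=e^{o(M)}.
\end{equation}

\smallskip
3. Let $j\le f$ and $(1-\rho)N-f\le l\le(1-\rho)N$. Then the product in $w_{j,l}$ arises from $\Lambda$ by omitting at most $2f$ factors, each at most $e^{2\alpha/f}$. Since $d_l\le Nf$, we get $w_{j,l}\ge e^{-4\alpha}\Lambda/(Nf)$. There are at least $\lfloor f\rfloor$ such $j$ and at least $\lfloor f\rfloor$ such $l$. Together with step 2, this gives
\begin{equation}\label{lower}
\frac\Lambda{CM}\le\theta\le\Lambda S\qquad\text{and}\qquad\sum_lw_{1,l}\ge\frac\Lambda{CN}.
\end{equation}
Part a) follows from \eqref{Lambda}--\eqref{lower}.

\smallskip
4. For part b), we combine \eqref{green} and \eqref{formulas}:
$$\E_n\int_0^Tu(Y(t))\,dt\le\frac1\theta\sum_{j\le l<j'\le l'}w_{j,l}\,w_{j',l'}\le\frac{\Lambda S^2}\theta\le CMS^2\le e^{o(M)}.$$
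Only one factor $\Lambda$ appears here, because the products in $w_{j,l}$ and $w_{j',l'}$ run over disjoint sets of indices. In the same way,
$$\max_{n\ge aN}u(n)\le\frac{\Lambda S}{\Lambda(a)\theta}\le\frac{CMS}{\Lambda(a)},\qquad\max_n\E_n\int_0^T\ind_{\{Y(t)<aN\}}\,dt\le\Lambda(a)S,$$
and part c) follows from \eqref{Lambda}--\eqref{lower}. Finally, $d_l\ge\rho fl/2$ for $l<aN$, so that
$$\pi([1,aN))\le\frac{CN}\Lambda\sum_{1\le l<aN}\frac{2\Lambda(a)}{\rho fl}\le CM\ln N\,\frac{\Lambda(a)}\Lambda\to0.$$
This proves part d).\qed

\begin{rem}
The proof of Theorem~\ref{thmclicks} does not depend on the factor $\ln\ln N$ in \eqref{regime} in an essential way. It extends as follows to all $f\to\infty$ with $f=o(N)$, a range that is also covered by \cite{ISW26}. Only parts a)--c) of Lemma~\ref{lem:green} are needed. If we keep the ratios below $1$ in the upper bounds, $S$ is replaced by
$$S':=\sum_{j\le l}\frac1{d_l}\prod_{i=j}^{l-1}\Big(1\wedge\frac{b_i}{d_i}\Big).$$
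By \eqref{green}, $S'$ is the mean extinction time from $N$ of the chain with rates $b_n\wedge d_n$ and $d_n$. Under this chain the function $H(n):=\sum_{j=1}^n\big(1+\sum_{i=j}^N1/i\big)$ has, at $n=xN\ge1$, drift at most
$$-\frac{d_n}n-(d_n-b_n)^+\le-\frac f2(1-x)-\alpha Nx(x-1+\rho)^+\le-cf.$$
As $H(N)=2N$, Dynkin's formula gives $S'\le CM$, which takes the place of \eqref{S}.
\end{rem}

\begin{rem}
Suppressing the jump from $1$ to $0$ is a standard way to approximate the quasi-equilibrium of a logistic chain, see \cite{KL89}. In Lemma~\ref{lem:dom} the reflected chain serves instead as a pathwise lower bound that survives the clicks.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT96} T.~Blickle and L.~Thiele, \emph{A comparison of selection schemes used in evolutionary algorithms}, Evol. Comput. \textbf{4} (1996), 361--394.

\bibitem{EPW09} A.~Etheridge, P.~Pfaffelhuber and A.~Wakolbinger, \emph{How often does the ratchet click? Facts, heuristics, asymptotics}, Trends in Stochastic Analysis, London Math. Soc. Lecture Note Ser. 353, Cambridge Univ. Press, 2009, 365--390.

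\bibitem{GSW23} A.~Gonz\'alez Casanova, C.~Smadi and A.~Wakolbinger, \emph{Quasi-equilibria and click times for a variant of Muller's ratchet}, Electron. J. Probab. \textbf{28} (2023), 1--37. arXiv:2211.13109.

\bibitem{H78} J.~Haigh, \emph{The accumulation of deleterious genes in a population---Muller's ratchet}, Theor. Popul. Biol. \textbf{14} (1978), 251--267.

\bibitem{IGSW24} J.~L.~Igelbrink, A.~Gonz\'alez Casanova, C.~Smadi and A.~Wakolbinger, \emph{Muller's ratchet in a near-critical regime: tournament versus fitness proportional selection}, Theor. Popul. Biol. \textbf{158} (2024), 121--138. arXiv:2306.00471.

\bibitem{ISW26} J.~L.~Igelbrink, C.~Smadi and A.~Wakolbinger, \emph{The tournament ratchet's clicktime process, and metastability in a Moran model}, arXiv:2512.24779.

\bibitem{KL89} R.~J.~Kryscio and C.~Lef\`evre, \emph{On the extinction of the S-I-S stochastic logistic epidemic}, J. Appl. Probab. \textbf{26} (1989), 685--694.

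\bibitem{LMS21} C.~Landim, D.~Marcondes and I.~Seo, \emph{A resolvent approach to metastability}, arXiv:2102.00998.

\bibitem{MPV25} M.~Mariani, E.~Pardoux and A.~Velleret, \emph{Metastability between the clicks of Muller's ratchet}, Probab. Theory Related Fields \textbf{192} (2025), 721--802.

\bibitem{M64} H.~J.~Muller, \emph{The relation of recombination to mutational advance}, Mutat. Res. \textbf{1} (1964), 2--9.

\bibitem{S19} I.~Seo, \emph{Analysis of metastable behavior via solutions of Poisson equations}, arXiv:1905.00743.

\end{thebibliography}

\end{document}
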